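# A Short Proof of the Classification of Automorphism Invariants for Affine Algebras of Type A

Claude

*Autonomous unpublished manuscript*

## 0 Introduction

Kac and Peterson [12] showed that $SL_2(\mathbf Z)$ acts on the span of the normalized level $k$ characters $\chi_\lambda$ of a nontwisted affine algebra. The action is generated by two unitary matrices, $S$ and $T$. Conformal field theory asks for the modular invariant combinations

$$Z=\sum_{\lambda,\mu}M_{\lambda,\mu}\,\chi_\lambda\,\chi_\mu^* \tag{1}$$

with non-negative integer coefficients and vacuum coefficient 1. Those for which $M$ is a permutation matrix are the *automorphism invariants*.

Gannon [6] found all automorphism invariants of $(A_{r_1}\oplus\cdots\oplus A_{r_s})^{(1)}$, at all levels. We give a simpler proof of his classification. Section 2 treats one summand (his Theorem 1), and Section 3 treats the general case (his Theorem 2). Our only input is the Kac-Peterson formula for $S$ and $T$, together with the unitarity of $S$ and the positivity of its vacuum row.

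The proof rests on two observations about the vector weight $\omega$.

- The product of $\omega$ with its conjugate has at most two terms, the vacuum and the adjoint. One inner product then shows that an automorphism invariant permutes the adjoint weights of the summands. A count of paths of length two then locates the image of $\omega$.
- The terms in the product of $\omega$ with any weight have different $T$-eigenvalues. So an automorphism invariant that fixes $\omega$ fixes everything.

We now review earlier work. Before [6], the answer was known for $A_1^{(1)}$ [2], for level 1 [10], for $A_2^{(1)}$ [4,16], and for sums of copies of $A_1$ [5]. The invariants built from rotations of the Dynkin diagram go back to [1,18]; see also [9].

The proof in [6] first finds the second smallest q-dimension by calculus, following Fuchs [3]. It matches up the summands by an induction in order of q-dimension. It then fixes the fundamental weights one at a time, using the Verlinde and Kac-Walton formulas, and concludes from the fact that the fundamental characters generate the character ring. The same strategy handles all simple algebras in [8]. In [7] Gannon classifies the fusion ring automorphisms for simple algebras and notes that his arguments there would simplify [6,8]. That paper still relies on the q-dimension lemma and on generators of the fusion ring. None of these tools is needed below.

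Several of our ingredients are borrowed.

- The reduction of an unknown invariant by composing it with known ones is from [6]. So are the use of the number $o(\lambda)$ of nonzero Dynkin labels, and Proposition 3 in the case of fundamental weights.
- Eq.(8b) amounts to the formula for diagonal adjoint fusion in [19]. Sawin [17] looked for the adjoint in the product of a weight with its dual, in order to classify closed subsets of the alcove.
- The idea behind Proposition 3 is that the boxes addable to a Young diagram have distinct contents, as in [15,20].
- The picture of weights as particles on a circle is used in [14].

What appears to be new is the way the first observation replaces q-dimensions and the second replaces ring generators.

## 1 The Kac-Peterson modular matrices

Consider first $A_r^{(1)}$ at level $k\ge1$. Put $n=r+1$, $\kappa=k+n$ and $\mathbf e(x)=\exp[2\pi\sqrt{-1}\,x]$. The set of highest weights is

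$$P=P_+^{r,k}=\Bigl\{\lambda=\sum_{p\in\mathbf Z_n}\lambda_p\Lambda_p\ \Big|\ \lambda_p\in\mathbf Z_{\ge0},\ \sum_p\lambda_p=k\Bigr\}.$$

Think of $\lambda$ as $k$ balls on a circle of $n$ nodes, with $\lambda_p$ balls at node $p$. We write $0$ for the vacuum $k\Lambda_0$.

Let $\varepsilon_1,\dots,\varepsilon_n$ be the weights of the vector representation of $A_r$. They satisfy $(\varepsilon_p|\varepsilon_{p'})=\delta_{p,p'}-1/n$, and the Weyl group $W$ permutes them. The finite part of $\lambda+\rho$ is $\hat\lambda=\sum_{p=1}^r(\lambda_p+1)(\varepsilon_1+\cdots+\varepsilon_p)$, so

$$(\hat\lambda|\varepsilon_p-\varepsilon_{p+1})=\lambda_p+1\quad(1\le p<n),\qquad(\hat\lambda|\varepsilon_1-\varepsilon_n)=\kappa-\lambda_0-1.\tag{2}$$

The matrix $T$ is diagonal, with entries $T_\lambda$. For nonzero constants $\alpha,\beta$ we have

$$S_{\lambda,\mu}=\alpha\sum_{w\in W}\det(w)\,\mathbf e\bigl(-(w\hat\lambda|\hat\mu)/\kappa\bigr),\qquad T_\lambda=\beta\,\mathbf e\bigl((\hat\lambda|\hat\lambda)/2\kappa\bigr).\tag{3}$$

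The matrix $S$ is symmetric and unitary, and $S_{0,\mu}>0$ for all $\mu$ ([12]; Ch. 13 of [11]).

Define the reflection $C$, the rotation $J$ and the charge $t$ by

$$(C\lambda)_p=\lambda_{-p},\qquad(J\lambda)_p=\lambda_{p-1},\qquad t(\lambda)=\sum_pp\,\lambda_p\in\mathbf Z_n.$$

Then $\widehat{C\lambda}=-w_0\hat\lambda$ and $\widehat{J\lambda}=\kappa\varepsilon_1+w_1\hat\lambda$, where $w_0\varepsilon_p=\varepsilon_{n+1-p}$ and $w_1$ is the cycle $\varepsilon_p\mapsto\varepsilon_{p+1}$. Substituting in eq.(3) gives the standard relations [13]

$$S_{C\lambda,C\mu}=S_{\lambda,\mu},\qquad T_{C\lambda}=T_\lambda,\tag{4a}$$

$$T_{J^x\lambda}=\mathbf e\Bigl(\frac{kx(n-x)}{2n}-\frac{x\,t(\lambda)}n\Bigr)\,T_\lambda,\tag{4b}$$

$$S_{J^x\lambda,J^y\mu}=\mathbf e\Bigl(\frac{x\,t(\mu)+y\,t(\lambda)+kxy}{n}\Bigr)\,S_{\lambda,\mu}.\tag{4c}$$

For a sum of several $A_{r_i}$, the set $P$ is the product of the sets $P_+^{r_i,k_i}$, and $S,T$ are the tensor products of the corresponding matrices. The rest of this section applies in that generality.

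**Definition.** *An **automorphism invariant** is a permutation $\sigma$ of $P$ with $S_{\sigma\lambda,\sigma\mu}=S_{\lambda,\mu}$ and $T_{\sigma\lambda}=T_\lambda$ for all $\lambda,\mu\in P$.*

*Remarks.* Automorphism invariants form a group. Any map $P\to P$ that preserves the entries of $S$ is a permutation, because the rows of $S$ are distinct. Two positive rows cannot be orthogonal, so $\sigma0=0$.

We work with complex functions on $P$, multiplied pointwise. Put

$$\phi_\lambda(\mu)=S_{\lambda,\mu}/S_{0,\mu},\qquad\langle f,f'\rangle=\sum_\mu S_{0,\mu}^2\,f(\mu)\,f'(\mu)^*.$$

By unitarity the $\phi_\lambda$ form an orthonormal basis, and $\phi_0=1$. Let $\Sigma(f)$ be the sum of the coefficients of $f$ in this basis. Eq.(4c) gives

$$\phi_{J^x\lambda}=\phi_{J^x0}\,\phi_\lambda,\qquad|\phi_{J^x0}|=1.\tag{5}$$

An automorphism invariant acts on functions by $\sigma f=f\circ\sigma^{-1}$, and then $\sigma\phi_\lambda=\phi_{\sigma\lambda}$. *This action therefore respects products, complex conjugation, the inner product and $\Sigma$.*

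## 2 The automorphism invariants of $A_r^{(1)}$

We first show that $\sigma$ sends the vector weight to one of its rotations or reflections. We then show that $\sigma$ is determined by this image. The three propositions of this section are all that Section 3 will need.

Put $\tilde k=\kappa$ if $k$ and $n$ are both odd, and $\tilde k=k$ otherwise. Call a positive divisor $m$ of $n$ *admissible* if $m\tilde k$ is even and $m\tilde k/2$ is coprime to $n/m$. For such $m$, choose $v$ with $vm\tilde k/2\equiv1\pmod{n/m}$, and define

$$\sigma_m\lambda=J^{-vm\,t(\lambda)}\lambda.\tag{6}$$

**Theorem 1** (Gannon). *The automorphism invariants of $A_r^{(1)}$ at level $k$ are exactly the maps $C^c\sigma_m$, with $c\in\{0,1\}$ and $m$ admissible. When $r\ge2$ and $k\ge3$, these are pairwise distinct.*

Let $\omega=(k-1)\Lambda_0+\Lambda_1$ be the vector weight. For $k\ge2$, let $\theta=(k-2)\Lambda_0+\Lambda_1+\Lambda_{-1}$ be the adjoint weight.

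Write $\lambda\to\nu$ if $\nu$ arises from $\lambda$ by moving one ball one step forward. A move from node $p-1$ to node $p$, for $1\le p\le n$, adds $\varepsilon_p$ to $\hat\lambda$. Let $o(\lambda)$ be the number of occupied nodes. Exactly $o(\lambda)$ arrows leave $\lambda$, and exactly $o(\lambda)$ arrows enter it. Put

$$\ell(\lambda)=\sum_{\lambda\to\nu}o(\nu).$$

Our first proposition is the familiar one-box Pieri rule. We include its proof.

**Proposition 1.** *We have*

$$\phi_\omega\,\phi_\lambda=\sum_{\nu:\ \lambda\to\nu}\phi_\nu,\qquad\phi_\omega^*\,\phi_\nu=\sum_{\lambda:\ \lambda\to\nu}\phi_\lambda.\tag{7}$$

*Proof.* Fix $\mu$. Let $A(y)$ be the expression for $S_{\lambda,\mu}$ in eq.(3), with an arbitrary weight $y$ in place of $\hat\lambda$. Put $f=\sum_p\mathbf e(-(\varepsilon_p|\hat\mu)/\kappa)$. Since $W$ permutes the $\varepsilon_p$,

$$f\,A(\hat\lambda)=\sum_pA(\hat\lambda+\varepsilon_p).$$

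If $(y|\gamma)\in\kappa\mathbf Z$ for a root $\gamma$, then $A(y)=0$. Indeed, reflection in $\gamma$ changes the sign of $A(y)$, but it moves $y$ by an element of $\kappa\mathbf Z\gamma$ and so leaves $A(y)$ unchanged. By eq.(2) this applies to $y=\hat\lambda+\varepsilon_p$ whenever node $p-1$ is empty: take $\gamma=\varepsilon_{p-1}-\varepsilon_p$ for $p>1$, and $\gamma=\varepsilon_1-\varepsilon_n$ for $p=1$.

Hence $fS_{\lambda,\mu}=\sum_{\lambda\to\nu}S_{\nu,\mu}$. The case $\lambda=0$ shows that $f=\phi_\omega(\mu)$. This proves the first formula, and the second is its adjoint. QED

Three consequences follow at once:

$$|\phi_\omega|^2=1+\phi_\theta\quad(k\ge2),\qquad|\phi_\omega|^2=1\quad(k=1),\tag{8a}$$

$$\bigl\langle|\phi_\lambda|^2,|\phi_\omega|^2\bigr\rangle=\langle\phi_\omega\phi_\lambda,\phi_\omega\phi_\lambda\rangle=o(\lambda),\tag{8b}$$

$$\Sigma\bigl(|\phi_\omega|^2\phi_\lambda\bigr)=\ell(\lambda).\tag{8c}$$

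In particular, an automorphism invariant that fixes $|\phi_\omega|^2$ preserves both $o$ and $\ell$.

**Proposition 2.** *If $o(\lambda)=o(\omega)$ and $\ell(\lambda)=\ell(\omega)$, then $\lambda=J^xC^c\omega$ for some $x,c$.*

*Proof.* For $k=1$ every weight is a rotation of $\omega$, so let $k\ge2$. Then $\lambda$ consists of two piles, of sizes $b+b'=k$. Let $d$ and $d'$ be the forward distances from each pile to the other, so that $d+d'=n$.

Advancing a ball from the first pile leaves $3-\delta_{b,1}-\delta_{d,1}$ nodes occupied, and likewise for the second pile. Thus

$$\ell(\lambda)=6-(\delta_{b,1}+\delta_{b',1})-(\delta_{d,1}+\delta_{d',1}).$$

The first bracket is largest exactly when $\{b,b'\}=\{1,k-1\}$, and the second exactly when $\{d,d'\}=\{1,n-1\}$. Both conditions hold for $\omega$, so both hold for $\lambda$. Hence $\lambda$ is a single ball next to a pile of $k-1$ balls. QED

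**Proposition 3.** *If $\lambda\to\nu$ and $\lambda\to\nu'$ with $\nu\ne\nu'$, then $T_\nu\ne T_{\nu'}$. Consequently, an automorphism invariant that fixes $\omega$ is the identity.*

*Proof.* Say $\hat\nu=\hat\lambda+\varepsilon_p$ and $\hat\nu'=\hat\lambda+\varepsilon_{p'}$, with $p<p'$. Then

$$T_\nu/T_{\nu'}=\mathbf e\bigl((\hat\lambda|\varepsilon_p-\varepsilon_{p'})/\kappa\bigr),$$

and $0<(\hat\lambda|\varepsilon_p-\varepsilon_{p'})<\kappa$ by eq.(2). This proves the first statement.

If $\sigma$ fixes $\omega$, it preserves arrows by eq.(7). If it also fixes $\lambda$, it permutes the successors of $\lambda$ and preserves their $T$-values, so it fixes each of them. Now $\sigma$ fixes $0$, and every weight can be reached from $0$ along arrows. QED

*Proof of Theorem 1.* We begin with the arithmetic. By eq.(4b), $T_{J^a\omega}=T_\omega$ means

$$2a+ka^2\equiv kna\pmod{2n}.\tag{9}$$

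This is equivalent to $a(2+\tilde ka)\equiv0\pmod{2n}$. For even $k$ that is clear. For $k$ and $n$ odd, use $na^2\equiv-kna\pmod{2n}$. For $k$ odd and $n$ even, either congruence forces $a$ to be even, and then $kna\equiv0\pmod{2n}$.

Given a solution $a$, write $a=-vm$ with $m=\gcd(a,n)$. The three cases show that $m\tilde k$ is even. Since $v$ is coprime to $n/m$, the congruence becomes $vm\tilde k/2\equiv1\pmod{n/m}$. Conversely, every admissible $m$ gives a solution $a=-vm$ with $\gcd(a,n)=m$. So the solutions of eq.(9) mod $n$ correspond bijectively to the admissible $m$.

For such $a$, eqs.(4) show that $\sigma_m$ multiplies $T_\lambda$ and $S_{\lambda,\mu}$ by

$$\mathbf e\bigl(t(\lambda)^2(kna-2a-ka^2)/2n\bigr)\quad\text{and}\quad\mathbf e\bigl(t(\lambda)t(\mu)(2a+ka^2)/n\bigr)$$

respectively, where we used $t^2\equiv t\pmod2$ for integers $t$. Both factors equal 1. Thus $\sigma_m$ is an automorphism invariant, and by eq.(4a) so is $C\sigma_m$.

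Now let $\sigma$ be any automorphism invariant. We claim that it fixes $|\phi_\omega|^2$. This is trivial for $k=1$. For $k\ge2$, eqs.(8a),(8b) give

$$|\phi_{\sigma\omega}|^2=1+\phi_{\sigma\theta},\qquad o(\sigma\omega)=1+\delta_{\sigma\theta,\theta}.$$

If $o(\sigma\omega)=1$, then $\sigma\omega$ is a rotation of $0$ and eq.(5) gives $|\phi_{\sigma\omega}|^2=1$, a contradiction. So $\sigma\theta=\theta$, which proves the claim.

Hence $\sigma$ preserves $o$ and $\ell$. By Proposition 2, $C^c\sigma\omega=J^a\omega$ for some $c,a$. This $a$ satisfies eq.(9), so $J^a\omega=\sigma_m\omega$ for an admissible $m$. By Proposition 3, $\sigma=C^c\sigma_m$.

Finally, when $n,k\ge3$, the $2n$ weights $C^cJ^a\omega$ are distinct. The maps $C^c\sigma_m$ are then distinguished by their values at $\omega$. QED

## 3 The automorphism invariants of $(A_{r_1}\oplus\cdots\oplus A_{r_s})^{(1)}$

The level is now $(k_1,\dots,k_s)$, with each $k_i\ge1$. A weight is a tuple $\lambda=(\lambda_{(1)},\dots,\lambda_{(s)})$, so there is one circle of balls for each summand. Put $n_i=r_i+1$, $\kappa_i=k_i+n_i$ and $G=\prod_i\mathbf Z_{n_i}$. Define $J^x$ for $x\in G$, $C^c$ for $c\in\{0,1\}^s$, and $t:P\to G$ componentwise.

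Let $\omega^i$ and $\theta^i$ have $i$th component $\omega$ and $\theta$ respectively, and all other components $0$. The weight $\theta^i$ is defined only when $k_i\ge2$. Let $\to_i$, $o_i$ and $\ell_i$ refer to the $i$th circle. Since $\phi_\lambda(\mu)=\prod_i\phi_{\lambda_{(i)}}(\mu_{(i)})$, eqs.(7),(8) hold with the index $i$ attached.

By eq.(4a), each $C^c$ is an automorphism invariant. So is the map $\sigma_\pi$ given by $(\sigma_\pi\lambda)_{(i)}=\lambda_{(\pi i)}$, for any permutation $\pi$ of $\{1,\dots,s\}$ with

$$r_{\pi i}=r_i,\qquad k_{\pi i}=k_i\qquad\forall i.\tag{10}$$

Next, consider integer matrices $a=(a_{ij})$ such that, for all $i,j$,

$$n_i\,a_{ij}/n_j\in\mathbf Z,\tag{11a}$$

$$\frac{2a_{ii}}{n_i}+\sum_m\frac{k_m\,a_{im}^2}{n_m}\equiv\sum_mk_m\,a_{im}\pmod2,\tag{11b}$$

$$\frac{a_{ij}}{n_j}+\frac{a_{ji}}{n_i}+\sum_m\frac{k_m\,a_{im}\,a_{jm}}{n_m}\equiv0\pmod1.\tag{11c}$$

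Eq.(11a) says that $u\mapsto ua$, on row vectors, is a well-defined endomorphism of $G$. Whenever it holds, we put

$$\sigma_a\lambda=J^{\,t(\lambda)a}\lambda.$$

**Theorem 2** (Gannon). *The automorphism invariants of $(A_{r_1}\oplus\cdots\oplus A_{r_s})^{(1)}$ at level $(k_1,\dots,k_s)$ are exactly the maps $\sigma_\pi\circ C^c\circ\sigma_a$, where $\pi$ satisfies eq.(10), $c\in\{0,1\}^s$, and $a$ satisfies eqs.(11).*

*Proof.* We first check that the $\sigma_a$ are automorphism invariants. For $x,y\in G$, define the following elements of $\mathbf Q/\mathbf Z$:

$$x\cdot y=\sum_m\frac{x_my_m}{n_m},\qquad h(x)=\sum_m\frac{k_m\,x_m(n_m-x_m)}{2n_m}.$$

Write $kx=(k_mx_m)_m$, and suppose that $a$ satisfies eq.(11a). By eqs.(4b),(4c), $\sigma_a$ multiplies $T_\lambda$ by $\mathbf e(F(t(\lambda)))$ and $S_{\lambda,\mu}$ by $\mathbf e(B(t(\lambda),t(\mu)))$, where

$$F(u)=h(ua)-ua\cdot u,\qquad B(u,u')=ua\cdot u'+u'a\cdot u+k(ua)\cdot u'a.$$

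Here $B$ is bi-additive, and $F(u+u')=F(u)+F(u')-B(u,u')$. In terms of the standard generators $u^i=t(\omega^i)$ of $G$,

$$\text{eq.(11b) says }F(u^i)=0,\qquad\text{eq.(11c) says }B(u^i,u^j)=0.\tag{12}$$

So eqs.(11) give $B=0$, and then $F=0$. Hence all the listed maps are automorphism invariants.

Conversely, let $\sigma$ be an automorphism invariant.

*Step 1: the permutation $\pi$.* Suppose $k_i\ge2$, and put $\lambda=\sigma\omega^i$. By eq.(8a),

$$|\phi_\lambda|^2=1+\phi_{\sigma\theta^i}.$$

By eq.(5), $\lambda$ is therefore not of the form $J^x0$, so $o_j(\lambda)\ge2$ for some $j$. Then $k_j\ge2$, and eq.(8b) reads

$$2\le o_j(\lambda)=\langle1+\phi_{\sigma\theta^i},\,1+\phi_{\theta^j}\rangle.$$

Hence $\sigma\theta^i=\theta^j$. Put $\pi i=j$ in this case, and put $\pi i=i$ when $k_i=1$. Since $\sigma$ is injective, $\pi$ is a permutation.

To check eq.(10), let $k_i\ge2$ and $j=\pi i$. By eq.(8b), $o_j(\sigma\mu)=o_i(\mu)$ for all $\mu$. Taking the maximum over $\mu$ gives

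$$\min(n_i,k_i)=\min(n_j,k_j).$$

Also $\hat\theta=\hat0+\varepsilon_1-\varepsilon_n$ in each summand, so $T_{\theta^i}/T_0=\mathbf e(n_i/\kappa_i)$. Since $0<n_i/\kappa_i<1$, the equality $T_{\theta^i}=T_{\theta^j}$ gives

$$n_i/k_i=n_j/k_j.$$

Two pairs of positive numbers with the same minimum and the same ratio are equal, so eq.(10) holds. Replacing $\sigma$ by $\sigma_\pi\circ\sigma$, we may assume that $\sigma$ fixes every $\theta^i$.

*Step 2: the conjugation $C^c$.* Now $\sigma$ fixes every $|\phi_{\omega^j}|^2$, so by eqs.(8b),(8c) it preserves every $o_j$ and $\ell_j$. For $j\ne i$, the $j$th component of $\sigma\omega^i$ is thus a single pile, that is, a rotation of $0$. By Proposition 2, its $i$th component is a rotation of $C^{c_i}\omega$ for some $c_i\in\{0,1\}$. Replacing $\sigma$ by $C^c\circ\sigma$, we may assume that

$$\sigma\omega^i=J^{a_i}\omega^i\qquad\forall i,$$

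for some integer vectors $a_i=(a_{i1},\dots,a_{is})$.

*Step 3: the matrix $a$.* Apply $\sigma$ to eq.(7) and use eq.(5). This gives

$$\lambda\to_i\nu\quad\Longrightarrow\quad J^{a_i}\sigma\lambda\to_i\sigma\nu.$$

So for $j\ne i$, the $j$th component of $\sigma\nu$ is that of $\sigma\lambda$ rotated by $a_{ij}$. Carry one ball once around the $i$th circle, along $n_i$ arrows from $0$ back to $0$. Since $\sigma0=0$, rotation by $n_ia_{ij}$ fixes the vacuum of the $j$th circle, so $n_j$ divides $n_ia_{ij}$. This is eq.(11a), which is trivial for $i=j$.

Thus $\sigma_a$ is defined, and it agrees with $\sigma$ on every $\omega^i$. By eq.(12), the equality $T_{\sigma\omega^i}=T_{\omega^i}$ gives eq.(11b). For $i\ne j$, the entry $S_{\omega^i,\omega^j}$ is a product of entries from vacuum rows and columns, so it is nonzero. Its invariance gives eq.(11c). For $i=j$, eq.(11c) is eq.(11b) read mod 1.

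*Step 4: rigidity.* The automorphism invariant $\sigma_a^{-1}\circ\sigma$ fixes $0$ and every $\omega^i$, so it preserves each relation $\to_i$. By Proposition 3, the $i$-successors of any weight have distinct $T$-values. So if this invariant fixes a weight, it fixes all of its successors. Every weight can be reached from $0$, and therefore $\sigma=\sigma_a$.

Undoing the two replacements, the original invariant is $\sigma_{\pi^{-1}}\circ C^c\circ\sigma_a$. QED

## 4 Conclusion

We have reproved Theorems 1 and 2 of [6] for all ranks and levels, directly from the Kac-Peterson formula. The only products that we decomposed are those with the vector weight and its conjugate. No q-dimensions were estimated, and we did not need the fusion coefficients to be integral or non-negative.

Gannon also gives generators for the group of the $\sigma_a$ in two special cases (Theorem 3 of [6]). That supplement is an arithmetic analysis of eqs.(11), and we have not revisited it.

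The argument uses a feature special to type $A$: the product of the vector representation with its dual contains only the trivial and adjoint representations. For the other simple algebras, where exceptional automorphism invariants occur, see [7,8].

## References

**1.** Bernard, D.: String characters from Kac-Moody automorphisms. Nucl. Phys. **B288**, 628-648 (1987)

**2.** Cappelli, A., Itzykson, C., Zuber, J.-B.: The A-D-E classification of minimal and $A_1^{(1)}$ conformal invariant theories. Commun. Math. Phys. **113**, 1-26 (1987)

**3.** Fuchs, J.: Simple WZW currents. Commun. Math. Phys. **136**, 345-356 (1991)

**4.** Gannon, T.: The classification of affine SU(3) modular invariant partition functions. Commun. Math. Phys. **161**, 233-263 (1994)

**5.** Gannon, T.: Towards a classification of su(2)⊕⋯⊕su(2) modular invariant partition functions. hep-th/9402074

**6.** Gannon, T.: Symmetries of the Kac-Peterson modular matrices of affine algebras. Invent. Math. **122**, 341-357 (1995) (q-alg/9502004)

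**7.** Gannon, T.: The automorphisms of affine fusion rings. Adv. Math. **165**, 165-193 (2002) (math/0002044)

**8.** Gannon, T., Ruelle, Ph., Walton, M. A.: Automorphism modular invariants of current algebras. Commun. Math. Phys. **179**, 121-156 (1996) (hep-th/9503141)

**9.** Gato-Rivera, B., Schellekens, A. N.: Complete classification of simple current automorphisms. Nucl. Phys. **B353**, 519-537 (1991)

**10.** Itzykson, C.: Level one Kac-Moody characters and modular invariance. Nucl. Phys. (Proc. Suppl.) **B5**, 150-165 (1988)

**11.** Kac, V. G.: Infinite Dimensional Lie Algebras, 3rd ed. Cambridge: Cambridge University Press 1990

**12.** Kac, V. G., Peterson, D.: Infinite-dimensional Lie algebras, theta functions and modular forms. Adv. Math. **53**, 125-264 (1984)

**13.** Kac, V. G., Wakimoto, M.: Modular and conformal invariance constraints in representation theory of affine algebras. Adv. Math. **70**, 156-236 (1988)

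**14.** Korff, C., Stroppel, C.: The $\widehat{sl}(n)_k$-WZNW fusion ring: a combinatorial construction and a realisation as quotient of quantum cohomology. arXiv:0909.2347

**15.** Okounkov, A., Vershik, A.: A new approach to representation theory of symmetric groups. Selecta Math. (N.S.) **2**, 581-605 (1996)

**16.** Ruelle, Ph.: Automorphisms of the affine SU(3) fusion rules. Commun. Math. Phys. **160**, 475-492 (1994)

**17.** Sawin, S. F.: Closed subsets of the Weyl alcove and TQFTs. Pacific J. Math. **228**, 305-324 (2006)

**18.** Schellekens, A. N., Yankielowicz, S.: Modular invariants from simple currents. An explicit proof. Phys. Lett. **B227**, 387-391 (1989)

**19.** Urichuk, A., Walton, M. A.: Adjoint affine fusion and tadpoles. arXiv:1606.03842

**20.** Wenzl, H.: Hecke algebras of type $A_n$ and subfactors. Invent. Math. **92**, 349-383 (1988)
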